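# Optimal Cross-Monotonic Cost Shares for Vertex Cover and Bounded-Frequency Set Cover Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A cost-sharing scheme is *cross-monotonic* if no player's share rises when more players are served. Immorlica, Mahdian and Mirrokni (SODA 2005) asked what fraction of the cost such a scheme can recover. For the vertex cover game and coalitions of $n$ players, they placed the answer between $\Omega(n^{-1/2})$ and $O(n^{-1/3})$.

We close this gap. The answer is $\Theta(n^{-1/3})$, even with arbitrary vertex costs, and for unit costs we determine the leading constant. More generally, for weighted set cover games in which each player lies in at most $f$ sets, the answer is $\Theta_f(n^{-(f-1)/(2f-1)})$. One scheme attains this bound on all coalitions simultaneously. Its shares are feasible solutions of the dual linear program, and for fixed $f$ they are computable in polynomial time.

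We also show that, in terms of the total number $N$ of players, the optimal fraction for vertex cover is $\Theta(N^{-1/4})$.

## 1 Introduction

The provider of a shared service must often announce prices before knowing who will subscribe. Subscribers reasonably expect that the arrival of others will not raise their bills. This requirement, called *cross-monotonicity*, is also the standard route to mechanisms that no group of players can manipulate [Mou99, MS01].

For example, suppose that each link of a network has an owner who may want it monitored, and that a device at a node monitors all incident links. Serving a set of owners then costs as much as a cheapest vertex cover of their links. For any one set of owners, an optimal dual solution of the vertex cover LP collects half of this cost and overcharges no subgroup. But dual optima for different sets of owners need not be related, so they do not in general form a cross-monotonic scheme.

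Immorlica, Mahdian and Mirrokni [IMM08] proved that a polynomial loss is unavoidable. On coalitions of $n$ players, no cross-monotonic scheme guarantees more than an $O(n^{-1/3})$ fraction of the cost. They also gave a scheme for unit costs with guarantee $\Omega(n^{-1/2})$. Their bounds for edge cover and metric facility location are tight, but to our knowledge the gap for vertex cover has remained open. We resolve it, along with its weighted and hypergraph versions.

**Results and key ideas:**

1. For weighted set cover games of frequency $f$, the optimal fraction is $\Theta_f(n^{-(f-1)/(2f-1)})$ (Theorems 5.1 and 5.4). The case $f=2$ closes the gap of [IMM08]. The scheme colors the vertices at random and splits a fixed amount equally among players with the same color pattern. A priority rule combines all palette sizes with only a constant-factor loss.

2. For weighted vertex cover games with $N$ players in total, the optimal fraction is $\Theta(N^{-1/4})$ (Theorems 6.1 and 6.3). This is consistent with the first result, because the hard coalitions of size $n$ lie in games with about $n^{4/3}$ players. We leave the optimal dependence on $N$ open for $f\ge3$.

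3. For simple graphs with unit costs, the optimal fraction is $(3\cdot4^{-1/3}+o(1))\,n^{-1/3}$ (Theorems 6.1 and 6.4). In this case a sharper analysis shows that the rule of [IMM08] is already asymptotically optimal.

### 1.1 Background information

Cross-monotonic schemes are the cost version of Sprumont's population monotonic allocation schemes [Spr90]. Each one defines a *Moulin mechanism*. The mechanism offers every remaining player its current share, removes those who decline, and repeats until all accept. It is group-strategyproof [Mou99], and its revenue is the sum of the shares of the final coalition. Our results therefore determine the optimal budget balance of Moulin mechanisms for these games.

## 2 Related Works

Deng, Ibaraki and Nagamochi [DIN99] related the cores of covering games to dual LP solutions. Cross-monotonic schemes based on dual solutions recover $1/2$ of the cost for Steiner tree [JV01] and Steiner forest [KLSZ08], and $1/3$ for metric facility location [PT03]. These fractions are optimal [IMM08, KLSZ08].

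The closest work is [IMM08]. Our impossibility proofs use its symmetry argument, and for $f=2$ the construction is essentially theirs. For set cover with unbounded frequency, [IMM08] gives an upper bound of $O(1/n)$, and Li, Sun, Wang and Lou [LSWL10] give a scheme that recovers $1/(2n)$. Xiao, Fang and Du [XFD20] show how to recognize the vertex cover games in which the whole cost can be recovered.

Another line of work obtains better budget balance by relaxing group-strategyproofness, as in the acyclic mechanisms of [MRS09] and the trace-monotonic mechanisms of [BMS19]. These mechanisms do not provide cross-monotonic shares.

Two ingredients of our scheme have antecedents. Grouping edges by the random colors of their vertices goes back to color-coding [AYZ95], and Chitnis et al. [CCE+16] use it to sample kernels for matching and hitting set. Counting contributions that are not actually collected, in order to preserve monotonicity, is in the spirit of the ghost process of Pál and Tardos [PT03].

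## 3 Preliminaries

We describe a set cover instance by its dual hypergraph, so that sets are vertices and players are edges.

**Definition 3.1.** A *cover game of frequency $f\ge2$* consists of a set $V$ of vertices with costs $w_v\ge0$ and a family $E$ of $N$ nonempty edges, each with at most $f$ vertices. Repeated edges are allowed. The players are the edges. The cost $c(S)$ of a coalition $S\subseteq E$ is the minimum cost of a vertex set meeting every edge of $S$. The *vertex cover game* is the case $f=2$.

**Definition 3.2.** A *scheme* assigns a share $\xi(e,S)\ge0$ to each $e\in S\subseteq E$. We write $\xi(S)=\sum_{e\in S}\xi(e,S)$. The scheme is *cross-monotonic* if $\xi(e,T)\le\xi(e,S)$ whenever $e\in S\subseteq T$. It is *competitive* if $\xi(S)\le c(S)$ for all $S$.

**Definition 3.3.** The *load* of a vertex $v$ in $S$ is $\sum_{e\in S:\,v\in e}\xi(e,S)$. A scheme is *dual feasible* if this load is at most $w_v$ for all $v$ and $S$.

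Summing the loads over a cheapest cover shows that dual feasible schemes are competitive. Our goal is a competitive cross-monotonic scheme with $\xi(S)/c(S)$ as large as possible.

A scheme on $E'\subseteq E$ extends to $E$ by charging $\xi(e,S\cap E')$ to each $e\in S\cap E'$ and nothing to other players. Extensions and nonnegative linear combinations preserve cross-monotonicity.

Let $d_S(v)$ denote the number of edges of $S$ containing $v$. We write $A\gtrsim B$ if $A\ge aB$ for a constant $a>0$ depending only on $f$. Throughout,

$$\gamma=\frac1{2f-1},\qquad \theta=\frac{f-1}{2f-1}.$$

### 3.1 The degree rule and its limitations

The rule of [IMM08] charges an edge $uv$ the amount $\min\{1/d_S(u),1/d_S(v)\}$. Its natural extension charges $e$ the amount $\min_{v\in e}w_v/d_S(v)$. This is cross-monotonic and dual feasible, but it is not optimal with general costs or larger edges.

**Example 3.4.** Take a star with $n$ edges. The center and one leaf cost $1$, and the other leaves cost $1/n^2$. The cover costs $1$, while the rule collects at most $2/n$.

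**Example 3.5.** Take unit costs and the edges $\{u_i,y_i,z_i\}$ and $\{u_i,a,x_{ij}\}$ for $1\le i,j\le\ell$. The cover costs $\ell$. Each of the two families pays at most $1$, so the recovered fraction is $O(n^{-1/2})$. The optimum for $f=3$ has order $n^{-2/5}$.

The impossibility results are marked with † and proved in Appendix A.

## 4 Computing cost shares that pay for a $b$-matching

This section constructs the building block for both games.

**Definition 4.1.** Let $s\le N$ be a power of two. An *$s$-instance* has at most $N$ edges, each an ordered tuple $e=(e_1,\dots,e_f)$ of distinct vertices. Every vertex has a capacity $b_v\le2N$ that is a positive integer power of two, where $1=2^0$ is allowed. Every edge satisfies

$$b_{e_1}=1,\qquad b_{e_f}\ge s.$$

A *$b$-matching* is a set $M$ of edges with $d_M(v)\le b_v$ for all $v$.

We seek a cross-monotonic scheme with loads $O_f(b_v)$ that collects a large amount from every coalition containing a large $b$-matching.

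### 4.1 High level ideas

Suppose that all capacities are $1$ and that $S$ has $n$ edges, including a matching of size $\nu$.

1. **Degrees.** The degree rule collects order $\nu^2/n$. This suffices when $\nu$ is large.

2. **Color patterns.** Color the vertices with $q$ colors. There are $q^f$ possible patterns of an edge, and $O_f(q^{f-1})$ of them occur at any one vertex. Each pattern present in $S$ can therefore pay order $q^{1-f}$. For $q\approx\nu^{1/f}$, a random coloring collects order $\nu^{1/f}$.

3. **Priority among scales.** The right $q$ depends on $S$, so we run all scales together. Each vertex gives priority to larger scales. If this blocks much of the revenue at the right scale, then the blocked vertices pay a comparable amount at larger scales.

The larger of $\nu^2/n$ and $\nu^{1/f}$ is at least $\nu n^{-\theta}$. The parameter $s$ gives a further gain, which Section 5 uses to handle arbitrary costs.

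### 4.2 The degree scheme

Define $\delta(e,S)=\min_{v\in e}b_v/d_S(v)$. This scheme is cross-monotonic and has loads at most $b_v$.

**Lemma 4.2.** If $S$ contains a $b$-matching $M$ of size $\nu\ge1$, then $\delta(S)\ge\nu^2/(f|S|)$.

*Proof.* Since $d_M(v)\le b_v$,

$$\sum_{e\in M}\frac1{\delta(e,S)}\le\sum_{e\in M}\sum_{v\in e}\frac{d_S(v)}{b_v}\le\sum_v d_S(v)=f|S|.$$

The claim follows from the Cauchy–Schwarz inequality. ∎

### 4.3 The pattern scheme

Set $\omega_1=\dots=\omega_{f-1}=1$ and $\omega_f=s$. For each position $j$ and each vertex $v$ occurring in that position, create $b_v/\omega_j$ *nodes* $(j,v,i)$. Such a node $x$ has weight $\omega(x)=\omega_j$.

We fix two kinds of choices, independently of the coalition.

- Each edge $e$ selects one node $(j,e_j,i)$ in each position $j$. Let $S_x$ be the set of edges of $S$ that select $x$.
- Each node receives a binary label of length $\lceil\log_2 8N\rceil$.

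These choices are arbitrary in this subsection and random in the next.

A *scale* is a power of two $q$ with $4s\le q\le8N$. The *$q$-color* of a node in position $j$ consists of $j$ and the first $\log_2(q/\omega_j)$ bits of its label. This color has weight $\omega_j$. Nodes with the same color at one scale have the same color at every smaller scale.

A *$q$-pattern* consists of one $q$-color for each position. Each edge has a $q$-pattern, determined by its nodes. There are $P_q=q^f/s$ patterns, and we give each the value

$$\pi_q=\frac q{P_q}=\frac s{q^{f-1}}.$$

Counting patterns gives two facts.

- **(P1)** The patterns containing a given color of weight $\omega$ have total value $\omega$.
- **(P2)** The patterns containing two given colors in different positions, of weights $\omega$ and $\omega'$, have total value $\omega\omega'/q$.

Let $g_q(T)$ be the total value of the distinct $q$-patterns of the edges in $T$. It is nondecreasing in $T$. Also $g_q(T)\le q$, and $g_q(S_x)\le\omega(x)$ by (P1).

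> **Algorithm 1: The pattern scheme**
>
> **Input:** a coalition $S$.
>
> 1. For each node $x$, let its *threshold* $q(x)$ be the smallest scale $q$ satisfying $\sum_{r>q}g_r(S_x)\le\omega(x)$, where $r$ ranges over scales.
> 2. Call $x$ *blocked* at every scale smaller than $q(x)$.
> 3. At each scale $q$, divide the value $\pi_q$ of each pattern equally among all edges of $S$ with that pattern.
> 4. Edge $e$ pays its part at scale $q$ if none of its nodes is blocked at $q$. Otherwise that part is not collected.
>
> **Output:** the total payment $p(e,S)$ of each edge $e\in S$.

Thresholds exist because the sum in Step 1 is empty at the largest scale.

**Lemma 4.3.** The scheme $p$ is cross-monotonic and has loads at most $2fb_v$.

*Proof.* As $S$ grows, thresholds cannot decrease, and each pattern is divided among at least as many edges. Hence no share increases.

The edges of $S_x$ pay nothing below scale $q(x)$. At any other scale $r$ they pay at most $g_r(S_x)$. Their total payment is thus at most

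$$g_{q(x)}(S_x)+\sum_{r>q(x)}g_r(S_x)\le2\omega(x).$$

The nodes of a vertex $v$ have total weight at most $fb_v$. ∎

The next lemma shows that blocking costs only a constant factor compared with the best single scale.

**Lemma 4.4.** For every coalition $S$ and every scale $q$, we have $p(S)\ge g_q(S)/16$.

*Proof.* Assume $S\ne\emptyset$ and set $t=g_q(S)/8$. Call an $r$-color *bad* if it belongs to a node blocked at scale $r$. Let $\beta_r$ be the total weight of the bad $r$-colors. Every $r$-pattern of $S$ without a bad color is paid in full.

If $\beta_q<t$, then (P1) gives $p(S)\ge g_q(S)-\beta_q\ge7t$, and we are done.

Otherwise, let $r_0\ge q$ be the largest scale with $\beta_{r_0}\ge t$. For each bad $r_0$-color, choose a node of that color with the largest threshold. Let $Q$ be an inclusion-minimal set of chosen nodes with total weight at least $t$. Then

$$t\le\omega(Q)<t+s.$$

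Fix $x\in Q$. It is blocked at $r_0$, so $q(x)\ge2r_0\ge2q$. The scale $q(x)/2$ fails the condition in Step 1, and therefore

$$\sum_{r\ge q(x)}g_r(S_x)>\omega(x).\tag{1}$$

Consider a scale $r\ge q(x)$. The $r$-color of $x$ is not bad. Indeed, a node of that color blocked at $r$ would have the same $r_0$-color as $x$ and a larger threshold.

Call an $r$-pattern of $S_x$ *private to $x$* if, outside the position of $x$, it contains neither a bad color nor the color of a node in $Q$. Private patterns are paid in full. The nodes of $Q$ have distinct $r$-colors, so no pattern is private to two of them.

Since $r>r_0$, we have $\beta_r<t$. By (P2), the $r$-patterns private to $x$ have total value at least

$$g_r(S_x)-\omega(x)\frac{\beta_r+\omega(Q)}r\ \ge\ g_r(S_x)-\omega(x)\frac{2t+s}r.$$

Now sum over $r\ge q(x)$. We have $\sum_{r\ge q(x)}1/r\le2/q(x)\le1/q$. Also $2t+s\le q/2$, because $t\le q/8$ and $s\le q/4$. By (1), the patterns private to $x$ pay at least $\omega(x)/2$ over all scales. Hence

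$$p(S)\ge\omega(Q)/2\ge t/2=g_q(S)/16.\qquad∎$$

### 4.4 Choosing the nodes and labels

For each position, let the edges select their nodes uniformly and pairwise independently. Also let the labels in that position be uniform and pairwise independent. Take these $2f$ families of choices to be mutually independent.

Define $\bar p(e,S)=\mathbb E[p(e,S)]$. This is a deterministic scheme. By Lemma 4.3, it is cross-monotonic and has loads at most $2fb_v$.

**Lemma 4.5.** If $S$ contains a $b$-matching $M$ of size $\nu\ge1$, then

$$\bar p(S)\gtrsim\min\left\{\frac{\nu}{s^{f-2}},\ (s\nu)^{1/f}\right\}.$$

*Proof.* Let $q$ be the smallest scale with $P_q\ge\nu$. It exists because the largest scale exceeds $4N$ and $s,\nu\le N$.

For $e\in M$, let $Z_e$ count the edges of $M$ with the same $q$-pattern as $e$, including $e$ itself. Another edge $e'\in M$ has this pattern with probability at most

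$$\prod_{j=1}^f\left(\frac{\omega_j}q+\mathbf 1[e'_j=e_j]\,\frac{\omega_j}{b_{e_j}}\right).$$

Expand the product, indexing its terms by the set $J$ of positions that use the second summand, and sum each term over $e'\in M\setminus\{e\}$.

- The term $J=\emptyset$ contributes at most $\nu/P_q\le1$.
- Terms with $1\in J$ vanish, since $b_{e_1}=1$ and $M$ is a $b$-matching.
- For any other $J$, fix $j\in J$. At most $b_{e_j}$ edges $e'$ give a nonzero term. Each such term is at most $(1/q)(\omega_j/b_{e_j})$, since its remaining factors are at most $1$. The contribution is at most $s/q\le1$.

Thus $\mathbb E[Z_e]\le1+2^{f-1}\le2^f$. The number of distinct patterns in $M$ is $\sum_{e\in M}1/Z_e$, so Jensen's inequality gives

$$\mathbb E[g_q(S)]\ge2^{-f}\pi_q\nu.$$

If $q=4s$, then $\pi_q\nu=4^{1-f}\nu/s^{f-2}$. Otherwise $(q/2)^f<s\nu$, and so $\pi_q\nu\ge2^{1-f}(s\nu)^{1/f}$. Lemma 4.4 completes the proof. ∎

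**Lemma 4.6.** Suppose that $|S|\le n$ and $s\le n^\gamma$. Then every $b$-matching $M\subseteq S$ satisfies

$$\delta(S)+\bar p(S)\gtrsim s^\gamma n^{-\theta}|M|.$$

*Proof.* Let $\nu=|M|\ge1$. If the minimum in Lemma 4.5 is its first term, the claim follows from $s^{f-2+\gamma}\le s^{f-1}\le n^\theta$.

Otherwise, take a weighted geometric mean of the bounds in Lemmas 4.2 and 4.5. Since $1-\theta=f\gamma$ and $2\theta+\gamma=1$,

$$\delta(S)+\bar p(S)\gtrsim\left(\frac{\nu^2}n\right)^{\theta}(s\nu)^{(1-\theta)/f}=s^\gamma n^{-\theta}\nu.\qquad∎$$

**Remark 4.7.** The scheme $\bar p$ can be computed exactly in polynomial time for fixed $f$. There are $O_f(N^2)$ nodes and at most $N$ edges, and each choice has $O(N)$ possible values, their number being a power of two. Each pairwise independent family can therefore be generated by truncating the values of a random affine map over a field of characteristic two and size $O_f(N^2)$. We run Algorithm 1 on all $O_f(N^{8f})$ outcomes and average.

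## 5 Set cover game

We first state the limit on all schemes and then construct one that attains it.

**Theorem 5.1.**† For all $f\ge2$ and $n\ge1$, there is a unit-cost cover game of frequency $f$ with the following property. For every competitive cross-monotonic scheme $\xi$, some nonempty coalition $S$ with $|S|\le n$ satisfies $\xi(S)\le O_f(n^{-\theta})\,c(S)$.

### 5.1 From costs to capacities

We make three simplifications.

1. Edges containing a vertex of cost zero pay nothing and are removed. This does not change the cost of any coalition.
2. All costs are rounded down to powers of two, possibly with negative exponents. This loses a factor of at most two, and dual feasibility for the rounded costs implies it for the original costs.
3. Each edge is padded to exactly $f$ vertices, using new private vertices whose cost equals that of its cheapest vertex. This does not change $c$.

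Order each edge by nondecreasing vertex cost, and call $w_{e_1}$ its *level*. Let $E_\lambda$ be the set of edges of level $\lambda$.

An expensive vertex may occur in many levels, so it cannot offer its full cost to each. We give it a reduced capacity in distant levels and make up the loss with the factor $s^\gamma$ of Lemma 4.6.

Set $\eta=\gamma^2/8$. For a vertex $v$ occurring in $E_\lambda$, let $b_v^\lambda$ be the largest power of two satisfying

$$b_v^\lambda\le2N\qquad\text{and}\qquad(b_v^\lambda)^{1+\eta}\le w_v/\lambda.\tag{2}$$

For each $s\in\{1,2,4,\dots\}$ with $s\le N$, let

$$E_{\lambda,s}=\{e\in E_\lambda:\ b^\lambda_{e_f}\ge s\}.$$

With capacities $b^\lambda$, this is an $s$-instance.

### 5.2 Algorithm

> **Algorithm 2: Cost shares for a cover game**
>
> 1. For each level $\lambda$ and each $s$, construct the scheme $\xi^{\lambda,s}=\delta+\bar p$ on $E_{\lambda,s}$ and extend it to $E$.
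> 2. Return
> $$\xi=\kappa\sum_\lambda\lambda\sum_s s^{-\gamma/2}\,\xi^{\lambda,s},$$
> where $\kappa>0$ is the constant of Lemma 5.2.

The resulting scheme is cross-monotonic. The next two lemmas are stated so that they also apply to a variant used in Section 6.

**Lemma 5.2.** There is $\kappa>0$, depending only on $f$, such that $\xi$ is dual feasible whenever each $\xi^{\lambda,s}$ has loads at most $(2f+2)b_v^\lambda$.

*Proof.* A vertex $v$ occurs only in levels $\lambda=2^{-i}w_v$ with $i\ge0$. For such a level, (2) gives $\lambda b_v^\lambda\le2^{-i\eta/(1+\eta)}w_v$. The load of $v$ is therefore at most

$$\kappa(2f+2)\,w_v\sum_{i\ge0}2^{-i\eta/(1+\eta)}\sum_{j\ge0}2^{-j\gamma/2}.$$

Both series converge. ∎

**Lemma 5.3.** Let $S$ have $n\ge1$ players, and let $\rho>0$. Suppose that

$$\xi^{\lambda,s}(S)\ge\rho\,s^{3\gamma/4}|M|$$

for every level $\lambda$, every $s\le n^\gamma$ and every $b^\lambda$-matching $M\subseteq S\cap E_{\lambda,s}$. Then $\xi(S)\gtrsim\rho\,c(S)$.

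*Proof.* Fix $\lambda$, write $b=b^\lambda$, and set $R_\lambda=\sum_s s^{-\gamma/2}\xi^{\lambda,s}(S)$.

Let $M$ be a maximal $b$-matching in $S\cap E_\lambda$, and call $v$ *saturated* if $d_M(v)=b_v$. The saturated vertices cover $S\cap E_\lambda$. For edges outside $M$ this follows from maximality, and each $e\in M$ saturates $e_1$.

A saturated vertex has $b_v\le n\le N$. Hence $2b_v$ satisfies the first condition in (2) and must violate the second. It follows that $w_v\le4\lambda b_v^{1+\eta}$.

For $B\in\{1,2,4,\dots\}$ with $B\le n$, let $M_B$ consist of the edges of $M$ that contain a saturated vertex of capacity $B$. The capacities of these vertices sum to at most $f|M_B|$. Therefore

$$c(S\cap E_\lambda)\le4f\lambda\sum_B B^\eta|M_B|.\tag{3}$$

For a given $B$, let $s$ be the largest power of two not exceeding $B^\gamma$. Then $s\le n^\gamma$. Also $s\le B$, so $M_B\subseteq E_{\lambda,s}$. The hypothesis gives

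$$R_\lambda\ge\rho\,s^{\gamma/4}|M_B|\gtrsim\rho\,B^{\gamma^2/4}|M_B|=\rho\,B^{2\eta}|M_B|.$$

Substitute this into (3). Since $\sum_B B^{-\eta}=O_f(1)$, we obtain $\lambda R_\lambda\gtrsim\rho\,c(S\cap E_\lambda)$. Finally, sum over $\lambda$ and use $c(S)\le\sum_\lambda c(S\cap E_\lambda)$. ∎

**Theorem 5.4.** Every cover game of frequency $f$, with arbitrary nonnegative costs, has a dual feasible cross-monotonic scheme such that

$$\xi(S)\gtrsim|S|^{-(f-1)/(2f-1)}\,c(S)$$

for every nonempty coalition $S$. For fixed $f$, its shares are computable in deterministic polynomial time.

*Proof.* Each $\xi^{\lambda,s}$ has loads at most $(2f+1)b_v^\lambda$, so Lemma 5.2 gives dual feasibility. Lemma 4.6 supplies the hypothesis of Lemma 5.3 with $\rho\gtrsim|S|^{-\theta}$.

There are at most $N$ levels and $1+\log_2N$ values of $s$, and each component is computable by Remark 4.7. To keep all shares rational, take $\kappa$ rational and round each coefficient $s^{-\gamma/2}$ down to a power of two. This loses at most another factor of two. ∎

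## 6 Vertex cover game

For $f=2$, Theorems 5.1 and 5.4 give the optimal fraction $\Theta(n^{-1/3})$. We now determine the dependence on the total number of players, and the leading constant for unit costs.

**Theorem 6.1.**† The following hold already for simple bipartite graphs with unit costs.

**(a)** For every $N$, there is a graph with at most $N$ edges on which every competitive cross-monotonic scheme has a nonempty coalition $S$ with $\xi(S)\le O(N^{-1/4})\,c(S)$.

**(b)** For every $n$, there is a graph on which every competitive cross-monotonic scheme has a nonempty coalition $S$ with $|S|\le n$ and

$$\xi(S)\le\bigl(1+O(n^{-1/3})\bigr)\,3(4n)^{-1/3}\,c(S).$$

### 6.1 Dependence on the number of players

Consider an $s$-instance with $f=2$, and set $\Delta=\sqrt{N/s}$. Call a vertex $v$ *popular* if its degree in the whole instance exceeds $\Delta b_v$. This does not depend on the coalition.

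Let $\delta^0$ be the degree scheme on the edges with no popular endpoint, extended to all edges. It is cross-monotonic and has loads at most $b_v$.

**Lemma 6.2.** Every $b$-matching $M\subseteq S$ satisfies $\delta^0(S)+\bar p(S)\gtrsim(s/N)^{1/4}|M|$.

*Proof.* Let $M'$ consist of the edges of $M$ with a popular endpoint. The popular vertices have total capacity at most $2N/\Delta$, so $|M'|\le2\sqrt{sN}$. Since $s\le N$, Lemma 4.5 gives

$$\bar p(S)\gtrsim\min\bigl\{|M'|,\sqrt{s|M'|}\bigr\}\gtrsim(s/N)^{1/4}|M'|.$$

Let $S^0$ consist of the edges of $S$ with no popular endpoint. Each pays at least $1/\Delta$ under $\delta^0$, so $|S^0|\le\Delta\,\delta^0(S)$. Set

$$H=\{v:\ d_{S^0}(v)>\sqrt\Delta\,b_v\}.$$

The number of edges of $M\setminus M'$ meeting $H$ is at most

$$\sum_{v\in H}b_v\le\frac{2|S^0|}{\sqrt\Delta}\le2\sqrt\Delta\,\delta^0(S).$$

Every other edge of $M\setminus M'$ pays at least $1/\sqrt\Delta$. Thus $|M\setminus M'|\le3\sqrt\Delta\,\delta^0(S)$, and $\sqrt\Delta=(N/s)^{1/4}$. ∎

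**Theorem 6.3.** Every vertex cover game with $N$ players and arbitrary nonnegative costs has a polynomial-time computable, dual feasible, cross-monotonic scheme such that

$$\xi(S)\gtrsim\max\{|S|^{-1/3},N^{-1/4}\}\,c(S)$$

for every nonempty coalition $S$.

*Proof.* Run Algorithm 2 with $\xi^{\lambda,s}=\delta+\bar p+\delta^0$. The loads of this component are at most $(2f+2)b_v^\lambda$, so the proof of Theorem 5.4 still applies. For $f=2$ we have $3\gamma/4=1/4$. Lemma 6.2 therefore also supplies the hypothesis of Lemma 5.3 with $\rho\gtrsim N^{-1/4}$. ∎

### 6.2 The leading constant for unit costs

**Theorem 6.4.** On a simple graph with unit costs, the rule $\xi(uv,S)=1/\max\{d_S(u),d_S(v)\}$ satisfies

$$\xi(S)\ge\bigl(1-O(n^{-1/3})\bigr)\,3(4n)^{-1/3}\,c(S)$$

for every coalition with at most $n$ players.

*Proof.* We may assume that $S\ne\emptyset$ and $n\ge64$. Order the vertices by nonincreasing degree in $S$, and direct each edge from its earlier endpoint to its later one. Let $T$ be the set of vertices with positive out-degree, and let $t=|T|$. Since $T$ is a cover, it suffices to bound $\rho=\xi(S)/t$ from below.

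For $v\in T$, let $i_v$ be its in-degree and $o_v$ its number of out-neighbors in $T$. Let $\varphi_v$ be its out-degree divided by $d_S(v)$, so that $\xi(S)=\sum_{v\in T}\varphi_v$. Every in-neighbor of a vertex lies in $T$, and hence

$$I:=\sum_{v\in T}i_v=\sum_{v\in T}o_v\le n.$$

Set $D=1+I/t$ and $L_v=2/D-(1+i_v)/D^2$. Then

$$\varphi_v\ge\frac1{1+i_v}\ge L_v,\qquad\varphi_v\ge\frac{o_v}t.\tag{4}$$

The first chain uses the tangent to $1/x$ at $x=D$. For the last inequality, if $o_v>0$ then $\varphi_v\ge o_v/(o_v+i_v)$, and $o_v+i_v<t$ because the graph is simple.

Since $\sum_vL_v=t/D$ and $\sum_vo_v/t=D-1$, summing (4) gives

$$\rho\ge\frac1D,\qquad\rho\ge\frac{D-1}t.\tag{5}$$

These two bounds can almost be added. With $\varepsilon=4\max\{1/D,D/t\}$, we claim that

$$L_v+o_v/t\le(1+\varepsilon)\varphi_v.\tag{6}$$

- If $L_v\le0$, this follows directly from (4).
- If $\varphi_v\ge1/2$, then $L_v\le2/D\le\varepsilon\varphi_v$, and (4) bounds the other term.
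- Otherwise $i_v<2D$ and $d_S(v)<2i_v<4D$. Then $o_v/t\le\varphi_v\,d_S(v)/t\le\varepsilon\varphi_v$, and (4) bounds $L_v$.

Summing (6) and using $t(D-1)=I\le n$, we obtain

$$(1+\varepsilon)\rho\ge\frac1D+\frac{D-1}t\ge\frac1D+\frac{(D-1)^2}n.$$

If $\rho>2n^{-1/3}$, the theorem already holds. Otherwise (5) gives $D\ge n^{1/3}/2\ge2$ and $D/t\le2\rho$. Thus both $\varepsilon$ and $1/D$ are $O(n^{-1/3})$, and

$$\rho\ge\bigl(1-O(n^{-1/3})\bigr)\left(\frac1{2D}+\frac1{2D}+\frac{D^2}n\right).$$

By the arithmetic–geometric mean inequality, the last factor is at least $3(4n)^{-1/3}$. ∎

## Appendix A. Deferred Proofs

Both impossibility theorems follow from one construction, which extends that of [IMM08] to every frequency.

**Lemma A.1.** Let $m,\ell\ge1$ and $D=\binom{m+f-1}{f-1}$. There is a unit-cost cover game of frequency $f$ with $\ell\binom{m+(f-1)\ell}{f-1}$ players in which every competitive cross-monotonic scheme has a coalition $S$ satisfying

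$$|S|=\ell D,\qquad\frac{\xi(S)}{c(S)}\le\frac m\ell+\frac1D.$$

*Proof.* Take disjoint vertex sets $U$ and $X$ with $|U|=\ell$ and $|X|=m+(f-1)\ell$. The players are all sets $\{u\}\cup Y$ with $u\in U$, $Y\subseteq X$ and $|Y|=f-1$.

Partition $X$ uniformly at random into a set $A$ of size $m$ and sets $C_u$ of size $f-1$, one for each $u\in U$. Define

$$T_u=\bigl\{\{u\}\cup Y:\ Y\subseteq A\cup C_u,\ |Y|=f-1\bigr\},\qquad S=\bigcup_{u\in U}T_u.$$

Then $|T_u|=D$ and $|S|=\ell D$. The edges $h_u=\{u\}\cup C_u$ are pairwise disjoint and $U$ is a cover, so $c(S)=\ell$.

For $a\in A$, the edges of $S$ containing $a$ form a coalition of cost $1$. By cross-monotonicity and competitiveness, they pay at most $1$ in $S$. Every edge of $S$ other than the $h_u$ meets $A$. Applying cross-monotonicity again gives

$$\xi(S)\le m+\sum_{u\in U}\xi(h_u,T_u).$$

Conditioned on $A\cup C_u$, the coalition $T_u$ is fixed and $h_u$ is uniform among its $D$ members. Since $\xi(T_u)\le c(T_u)=1$, we have $\mathbb E[\xi(h_u,T_u)]\le1/D$. Some partition therefore has $\xi(S)\le m+\ell/D$. ∎

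### A.1 Proofs from Section 5

*Proof of Theorem 5.1.* For $n<f^2$, a single edge suffices. Otherwise, apply Lemma A.1 with $\ell=mD$, where $m$ is the largest integer satisfying $mD^2\le n$. Then $D=\Theta_f(m^{f-1})$ and $n=\Theta_f(m^{2f-1})$. The recovered fraction is at most $2/D=O_f(n^{-\theta})$. ∎

### A.2 Proofs from Section 6

*Proof of Theorem 6.1.* It suffices to consider large $N$ and $n$. For $f=2$, the game of Lemma A.1 is a complete bipartite graph with $\ell(m+\ell)$ edges, and $D=m+1$.

For (a), set $\ell=m(m+1)$ and take the largest $m$ for which the graph has at most $N$ edges. Then $m=\Theta(N^{1/4})$, and the recovered fraction is at most $2/(m+1)$.

For (b), set $m=\lceil(n/2)^{1/3}\rceil$ and $\ell=\lfloor n/(m+1)\rfloor$. The coalition has at most $n$ players, and

$$\frac m\ell+\frac1{m+1}=\bigl(1+O(n^{-1/3})\bigr)\bigl(2^{-2/3}+2^{1/3}\bigr)n^{-1/3}=\bigl(1+O(n^{-1/3})\bigr)\,3(4n)^{-1/3}.\qquad∎$$
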